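\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\A}{\alg{A}}
\newcommand{\G}{\alg{G}}
\newcommand{\F}{\alg{F}}
\newcommand{\eq}{\approx}
\newcommand{\leqn}{\preccurlyeq}
\newcommand{\eleq}{\sqsubseteq}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cls}[1]{\mathcal{#1}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\nil}{\mathsf{o}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Unification Types versus Exact Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

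\begin{abstract}
The possible combinations of the unification type and the exact type of an equational class are determined, answering the questions left open by Metcalfe and Cabrer when they introduced exact unification. Eleven of the sixteen pairs of types occur, each in a finitely based class. In particular, the exact type can be worse than the unification type. Seven pairs occur in locally finite classes, each in a finitely based class generated by a finite algebra. The main tool is an expansion by one operation that preserves the unification type of any class and makes its exact type unitary. The dependence of the exact type of a problem on additional variables is also described completely.
\end{abstract}

\maketitle

\section{Introduction}

To check that a rule is admissible in an equational class, it is enough to test its conclusions on a suitable set of unifiers of its premises. How small this set can be depends on how unifiers are compared. Two comparisons are in use, each giving a hierarchy of types. This paper determines the relationship between the two hierarchies.

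Let $\V$ be an equational class in a finite language, and let $\Si$ be a finite set of identities over a finite set of variables $X$. A substitution $\si$ defined on $X$ is a \emph{$\V$-unifier} of $\Si$ if $\Si$ is contained in
\[
\ker\si=\{\f\eq\p \text{ over } X \mid \V\models\si(\f)\eq\si(\p)\}.
\]
The \emph{instantiation preorder} and the \emph{exact preorder} on unifiers are given by
\begin{align*}
\tau\leqn\si &\quad\Leftrightarrow\quad \text{for some substitution $\lambda$, } \V\models\lambda(\si(x))\eq\tau(x) \text{ for all } x\in X,\\
\tau\eleq\si &\quad\Leftrightarrow\quad \ker\si\subseteq\ker\tau.
\end{align*}
With respect to either preorder, $\V$ is unitary ($1$), finitary ($\omega$), infinitary ($\infty$), or nullary ($0$), according to the existence and size of minimal complete sets of unifiers. The first preorder gives the usual unification type (see~\cite{BS01}). The second gives the \emph{exact type} of Metcalfe and Cabrer~\cite{MC14,CM15}. We call these two types, in this order, the \emph{type pair} of $\V$.

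Metcalfe and Cabrer characterized exact types by means of finitely presented algebras, as Ghilardi~\cite{Ghi97} had done for unification types. They observed that the exact type of a unitary or finitary class is at most its unification type, and found three pairs with different entries: $(0,1)$ for distributive lattices, $(0,\omega)$ for MV-algebras, and $(\infty,\omega)$ for a locally finite class due to Willard. Baader and Ludmann~\cite{BL15} then proved that commutative theories have unitary or nullary exact type. In~\cite[Section~6]{MC14} it is asked whether any class has type pair $(\omega,1)$, $(\infty,1)$, $(\infty,0)$, or $(0,\infty)$. We know of no earlier answer to these questions. (A different comparison, between the restricted and unrestricted instantiation preorders, is studied in~\cite{BF26}.)

We show that all four pairs occur. The type pairs of equational classes are precisely
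\[
(1,1),\quad(\omega,1),\quad(\omega,\omega),\quad\text{and}\quad(\infty,t),\ (0,t)\ \text{ for } t\in\{1,\omega,\infty,0\},
\]
and each belongs to a finitely based class. The seven pairs with second entry $1$ or $\omega$ are the type pairs of locally finite classes, and each belongs to a finitely based class generated by a finite algebra (Theorem~\ref{t:pairs}). Most of the new pairs come from a general construction: every nontrivial class has an expansion with the same unification type and unitary exact type (Theorem~\ref{t:star}). The proof also requires a finitely based class of type pair $(\infty,0)$ and a finite algebra of infinitary unification type, and we construct both.

We then consider individual problems. The main theorem of~\cite{MC14}, Theorem~11, asserts two equalities: that the exact type of $\Si$ is unchanged when variables are added to $X$, and that the exact type over $X$ is that of the algebra presented by $\Si$ and $X$. The corresponding theorem of the journal version~\cite{CM15} retains only the second. We show that the first holds for classes with the amalgamation property but fails in general, even for classes generated by a finite algebra. In its place, Theorem~\ref{t:profiles} lists all the ways in which the size of a minimal complete set can vary as variables are added.

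Section~\ref{s:types} collects the required facts about types and many-sorted classes. The expansion is described in Section~\ref{s:star}. Section~\ref{s:cases} contains the examples and the classification of type pairs, and Section~\ref{s:variables} treats additional variables. Section~\ref{s:remarks} mentions some remaining questions.

\section{Unification Types and Exact Types}\label{s:types}

Let $P$ be a nonempty preordered set. A subset $M$ is \emph{complete} if each element of $P$ lies below an element of $M$, and a \emph{$\mu$-set} if, in addition, its elements are pairwise incomparable. We write $\mu(P)$ for the size of a $\mu$-set, a positive integer or $\infty$, and put $\mu(P)=0$ if there is no $\mu$-set. The \emph{type} of $P$ is $\omega$ if $1<\mu(P)<\infty$ and is $\mu(P)$ otherwise. Types are ordered by $1<\omega<\infty<0$. An element $x$ is \emph{maximal} if $x\le y$ implies $y\le x$.

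\begin{lemma}\label{l:mu}
Let $P$ and $Q$ be nonempty preordered sets.
\begin{itemize}
\item[(a)] $P$ has a $\mu$-set iff every element lies below a maximal element, and then $\mu(P)$ is the number of maximal elements up to equivalence.
\item[(b)] If $M\subseteq P$ is complete, then $\mu(M)=\mu(P)$. If $M$ is also finite, then $1\le\mu(P)\le|M|$.
\item[(c)] $\mu(P\times Q)=\mu(P)\mu(Q)$, where $0\cdot\infty=0$. So the type of $P\times Q$ is the larger of the types of $P$ and $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
A $\mu$-set is the same as a complete set consisting of one representative of each equivalence class of maximal elements. This gives (a). For (b), the maximal elements of $M$ and of $P$ agree up to equivalence. For (c), a pair is maximal iff both its entries are.
\end{proof}

All languages in this paper are finite. A \emph{problem} for $\V$ is a pair $(\Si,X)$, where $X$ is a nonempty finite set of variables and $\Si$ is a $\V$-unifiable finite set of identities over $X$. By adding identities $x\eq x$, we could require each variable of $X$ to occur in $\Si$. The set of unifiers is denoted by $\Un_\V(\Si,X)$ when preordered by $\leqn$, and by $\Ex_\V(\Si,X)$ when preordered by $\eleq$. The unification type of $\V$ is the largest type of a set $\Un_\V(\Si,X)$, and the exact type is the largest type of a set $\Ex_\V(\Si,X)$. \emph{Duplicating} a variable $x\in X$, that is, adding a new variable $x'$ and the identity $x'\eq x$, changes neither preordered set up to equivalence.

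\begin{lemma}[\cite{MC14,CM15}]\label{l:known}
Let $(\Si,X)$ be a problem for $\V$.
\begin{itemize}
\item[(a)] If $\mu(\Un_\V(\Si,X))$ is a positive integer $k$, then $1\le\mu(\Ex_\V(\Si,X))\le k$.
\item[(b)] If $\V$ is locally finite, then $\mu(\Ex_\V(\Si,X))$ is a positive integer.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:mu}(b). For (a), $\tau\leqn\si$ implies $\tau\eleq\si$. For (b), there are only finitely many kernels.
\end{proof}

Several of our examples are easiest to describe using sorts $1,\dots,k$. All carriers are assumed to be nonempty, and a problem is required to have at least one variable of each sort. The definitions above then apply unchanged. Sorts can be removed by a standard construction (see~\cite{Gar89}). For a $k$-sorted algebra $\A$, let $\A^\flat$ have universe $A_1\times\dots\times A_k$ and the following operations:
\begin{itemize}
\item $d(a^1,\dots,a^k)=(a^1_1,\dots,a^k_k)$;
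\item for each $f\colon s_1\times\dots\times s_n\to s$, the operation $f^\flat(a^0,a^1,\dots,a^n)$ that replaces the $s$-th coordinate of $a^0$ by $f(a^1_{s_1},\dots,a^n_{s_n})$.
\end{itemize}
Let $\V^\flat$ consist of the isomorphic copies of the algebras $\A^\flat$ with $\A\in\V$.

\begin{lemma}\label{l:flat}
If $\V$ is a $k$-sorted equational class, then $\V^\flat$ is an equational class with the same type pair. It is finitely based if $\V$ is, and is generated by $\G^\flat$ if $\V$ is generated by $\G$. Problems for $\V^\flat$ over $X$ and problems for $\V$ over $X\times\{1,\dots,k\}$ can be translated into each other, preserving both preorders up to equivalence, and these translations commute with enlarging $X$.
\end{lemma}

\begin{proof}
By induction, a one-sorted term over $X$ acts in the algebras $\A^\flat$ as a fixed $k$-tuple of sorted terms over $X\times\{1,\dots,k\}$. Conversely, each term $t$ of sort $s$ is the $s$-th coordinate of a one-sorted term $t^\flat$, so, using $d$, every such tuple arises. Let $d_s(x,y)=d(y,\dots,x,\dots,y)$, with $x$ in place $s$. The identity $d_s(t,y)\eq d_s(t',y)$, abbreviated $t\eq_s t'$, says that the $s$-th coordinates of $t$ and $t'$ agree, whichever variable $y$ is used. Thus substitutions and finite sets of identities translate in both directions, respecting composition and validity. This proves the last claim. By duplicating variables, any sorted problem can be given equally many variables of each sort, so the type pairs agree.

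The identities $d(x,\dots,x)\eq x$ and
\[
d\bigl(d(x_{11},\dots,x_{1k}),\dots,d(x_{k1},\dots,x_{kk})\bigr)\eq d(x_{11},\dots,x_{kk})
\]
define the diagonal algebras, that is, up to isomorphism, the products of $k$ sets with $d$ as above (see~\cite{Gar89}). The further identities $f^\flat(x_0,\dots,x_n)\eq_j x_0$ for $j\ne s$ and
\[
f^\flat(x_0,\dots,x_n)\eq_s f^\flat\bigl(y,d_{s_1}(x_1,y),\dots,d_{s_n}(x_n,y)\bigr)
\]
say that $f^\flat$ comes from a sorted operation. Adding the translations of the axioms of $\V$ gives axioms for $\V^\flat$. Finally, if $\G$ and $\V$ satisfy the same identities, then so do $\G^\flat$ and $\V^\flat$.
\end{proof}

Given one-sorted classes $\V_1$ and $\V_2$, the pairs $(\A_1,\A_2)$ with $\A_i\in\V_i$ form a two-sorted class with no operations between the sorts. Its one-sorted version $\V_1\otimes\V_2$ is the familiar non-indexed product (see~\cite{Tay73}). A two-sorted problem consists of a problem for each $\V_i$, and both of its preorders are product preorders. So Lemmas~\ref{l:mu}(c) and~\ref{l:flat} give:

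\begin{corollary}\label{c:product}
The type pair of $\V_1\otimes\V_2$ is the coordinatewise maximum of those of $\V_1$ and $\V_2$. If both factors are finitely based, or both are generated by a finite algebra, then so is the product.
\end{corollary}

\section{Expansions of Unitary Exact Type}\label{s:star}

In a discriminator variety, every problem has a most general unifier that keeps a tuple if it is a solution and otherwise replaces it by a fixed solution. This is Burris's generalization~\cite{Bur92} of L\"owenheim's formula for Boolean algebras. We add to a given class a test for equality that works only when it is switched on. Algebras in which it can be switched on will determine the kernels of unifiers, and those in which it cannot will determine the unification type.

Fix a nontrivial equational class $\V$ in a language $\lang$. For $\A\in\V$ and $S\subseteq A$, let $\A_S$ be the expansion of $\A$ by
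\[
q(w,x,y,z,v)=\begin{cases} z&\text{if } w\in S \text{ and } x=y;\\ v&\text{otherwise.}\end{cases}
\]
If $\V$ is generated by a finite algebra, fix such an algebra $\G$ and let $\kappa=|G|^2$. Otherwise let $\kappa=\infty$, meaning that there is no bound on size. Define $\V^*$ to be the equational class generated by
\[
\K=\{\A_S\mid \A\in\V,\ |A|\le\kappa,\ \emptyset\ne S\subseteq A\}.
\]

\begin{lemma}\label{l:star}
\begin{itemize}
\item[(a)] $\A_\emptyset\in\V^*$ for every $\A\in\V$. Hence $\V$ is the class of $\lang$-reducts of members of $\V^*$.
\item[(b)] If $\V$ is generated by a finite algebra, then so is $\V^*$.
\item[(c)] If $\V$ is finitely based, then so is $\V^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\A$ is nontrivial, then $\A_\emptyset$ embeds diagonally in $(\A^2)_S$, where $S\neq\emptyset$ is the complement of the diagonal. This settles the case $\kappa=\infty$. For finite $\kappa$ it gives $\G_\emptyset\in\V^*$. Since $q$ is a projection in $\G_\emptyset$, the class generated by $\G_\emptyset$ contains every $\A_\emptyset$.

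(b) Up to isomorphism, $\K$ is a finite set of finite algebras. Take their product.

(c) We use decomposition operations, as in~\cite[Section~4.4]{MMT87}. Write $z\circ v$ for $q(w,x,y,z,v)$, and add to the axioms of $\V$ the identities
\begin{gather*}
z\circ z\eq z,\qquad (z_1\circ z_2)\circ(z_3\circ z_4)\eq z_1\circ z_4,\\
f(z_1,\dots,z_n)\circ f(v_1,\dots,v_n)\eq f(z_1\circ v_1,\dots,z_n\circ v_n)\quad\text{for } f\in\lang\cup\{q\},\\
q(w,x,y,x,y)\eq y,\qquad q(w,x,x,z,v)\eq q(w,w,w,z,v).
\end{gather*}
These hold in every $\A_S$. Consider a subdirectly irreducible model, and fix elements $w,x,y$. By the first two lines,
\[
\theta=\{(a,b)\mid a\circ b=a\}\quad\text{and}\quad\theta'=\{(a,b)\mid a\circ b=b\}
\]
are congruences with $(a\circ b,b)\in\theta$ and $(a\circ b,a)\in\theta'$ for all $a,b$. Their intersection is trivial, so one of them is trivial, and $\circ$ is a projection. Let $S$ be the set of those $w$ for which $q(w,w,w,-,-)$ is the first projection. By the third line, $\circ$ is the first projection iff $x=y$ and $w\in S$. So the model has the form $\A_S$. For $\kappa=\infty$, it lies in $\V^*$ by definition or by (a), and we are done.

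For finite $\kappa$, build a term $t$ by starting from $v$ and applying $q(w,x_i,x_j,z,-)$ once for each pair $0\le i<j\le\kappa$. The identity $t\eq q(w,w,w,z,v)$ holds in $\A_S$ iff $S=\emptyset$ or $|A|\le\kappa$. Adding it completes the basis.
\end{proof}

For a term $t$ of the expanded language, let $t^\circ$ be the $\lang$-term obtained by reading $q$ as the projection onto its last argument. We extend this notation to substitutions and sets of identities. By Lemma~\ref{l:star}(a), $\V^*\models s\eq t$ implies $\V\models s^\circ\eq t^\circ$. Hence $\tau\mapsto\tau^\circ$ is an order-preserving map from $\Un_{\V^*}(\Si,X)$ to $\Un_\V(\Si^\circ,X)$.

\begin{theorem}\label{t:star}
For every problem $(\Si,X)$ for $\V^*$,
\[
\mu\bigl(\Un_{\V^*}(\Si,X)\bigr)=\mu\bigl(\Un_\V(\Si^\circ,X)\bigr)\qquad\text{and}\qquad\mu\bigl(\Ex_{\V^*}(\Si,X)\bigr)=1.
\]
Hence $\V^*$ has the same unification type as $\V$, and has unitary exact type.
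\end{theorem}

\begin{proof}
Identities of $\V^*$ may be checked by assignments in algebras $\A_S\in\K$. Call $s^\circ$ a \emph{guard} of $t$ if $s$ is the first argument of an occurrence of $q$ in $t$. Induction on $t$ shows that
\begin{equation}\label{e:guard}
\text{if no guard of $t$ has its value in $S$, then $t$ and $t^\circ$ have the same value.}
\end{equation}
Define $\sel(t_1)=t_1$ and $\sel(t_1,\dots,t_n)=q(t_1,t_1,t_1,t_1,\sel(t_2,\dots,t_n))$. The value of this term lies in $S$ iff the value of some $t_i$ does.

Let $\Si=\{\f_i\eq\p_i\mid 1\le i\le m\}$, list $X$ as $\bar x$, and fix a $\V^*$-unifier $\gamma$ of $\Si$. Let $\si$ be a $\V$-unifier of $\Si^\circ$ over $X$. After renaming, the set $Y$ of variables of $\si(\bar x)$ is disjoint from $X$. Choose a variable $w\notin X\cup Y$, and let $g$ be $\sel$ applied to $w$ and all guards of the terms $\si(\f_i),\si(\p_i)$. For $x\in X$, put
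\[
r_0=x,\qquad r_i=q(g,\f_i,\p_i,r_{i-1},\gamma(x)),\qquad \si^\sharp(x)=q(g,g,g,r_m,\si(x)).
\]
Then $(\si^\sharp)^\circ=\si$. Under any assignment in $\A_S$, identifying terms with their values,
\begin{equation}\label{e:cases}
\si^\sharp(\bar x)=\begin{cases}
\bar x&\text{if $g\in S$ and $\bar x$ satisfies $\Si$;}\\
\gamma(\bar x)&\text{if $g\in S$ and $\bar x$ does not satisfy $\Si$;}\\
\si(\bar x)&\text{if } g\notin S.
\end{cases}
\end{equation}

(i) \emph{$\si^\sharp$ is a $\V^*$-unifier of $\Si$.} In the first two cases of~\eqref{e:cases}, the tuple clearly satisfies $\Si$. In the third, \eqref{e:guard} gives $\si(\f_i)=\si(\f_i^\circ)=\si(\p_i^\circ)=\si(\p_i)$.

(ii) \emph{If $\tau$ is a $\V^*$-unifier of $\Si$ and $\tau^\circ\leqn\si$ in $\V$, then $\tau\leqn\si^\sharp$ in $\V^*$.} Choose an $\lang$-substitution $\lambda$ on $Y$ with $\V\models\lambda(\si(x))\eq\tau^\circ(x)$ for $x\in X$. Extend it by $\lambda(x)=\tau(x)$ for $x\in X$, and let $\lambda(w)$ be $\sel$ applied to $w$ and all guards of the terms in $\tau(\bar x)$. Consider any assignment. If $\lambda(g)\in S$, then $\lambda(\si^\sharp(\bar x))=\tau(\bar x)$ by the first case of~\eqref{e:cases}. Otherwise $\lambda(w)\notin S$, and the third case together with~\eqref{e:guard} gives
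\[
\lambda(\si^\sharp(\bar x))=\lambda(\si(\bar x))=\tau^\circ(\bar x)=\tau(\bar x).
\]

(iii) \emph{Every $\V^*$-unifier $\tau$ of $\Si$ satisfies $\tau\eleq\si^\sharp$.} Let $\bar a$ be a value of $\tau(\bar x)$ in some $\A_S\in\K$. Assign $\bar a$ to $\bar x$ and an element of the nonempty set $S$ to $w$. By~\eqref{e:cases}, $\si^\sharp(\bar x)$ takes the value $\bar a$. So $\bar a$ satisfies $\ker\si^\sharp$, which proves $\ker\si^\sharp\subseteq\ker\tau$.

By (i) and (ii), the unifiers $\si^\sharp$ form a complete set for $\Un_{\V^*}(\Si,X)$. Moreover, $\si_1^\sharp\leqn\si_2^\sharp$ iff $\si_1\leqn\si_2$, using (ii) for one direction and the map $\tau\mapsto\tau^\circ$ for the other. Lemma~\ref{l:mu}(b) now gives the first equality, and (iii) with $\si=\gamma^\circ$ gives the second. Finally, every problem for $\V$ is also a problem for $\V^*$, with $\Si^\circ=\Si$.
\end{proof}

\begin{example}
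Heyting algebras are finitary~\cite{Ghi99} and semigroups are infinitary~\cite{Plo72}. Their expansions are therefore finitely based classes of type pairs $(\omega,1)$ and $(\infty,1)$, respectively.
\end{example}

\section{Case Studies}\label{s:cases}

We now analyze four classes $\cls I$, $\cls N$, $\cls W$, and $\cls G$. Together with Boolean algebras and distributive lattices, they yield all the entries of Table~\ref{table}. By Lemma~\ref{l:flat}, we may use the same name for a many-sorted class and its one-sorted version. Brackets are omitted after unary operations.

\begin{example}[An Idempotent Operation]\label{x:I}
Let $\cls I$ be defined by $ffx\eq fx$. It is generated by $\{0,1,2\}$ with $f0=0$ and $f1=f2=1$. Up to equivalence there are only finitely many substitutions over a given finite set, so both types are at most $\omega$. For $fx\eq fy$, a complete set of unifiers is given by sending $(x,y)$ to $(z,z)$, $(z,fz)$, and $(fz,z)$. Each of $x\eq y$, $y\eq fx$, and $x\eq fy$ lies in just the corresponding one of the three kernels. So $\cls I$ has type pair $(\omega,\omega)$.
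\end{example}

\begin{example}[Numerals]\label{x:N}
Let $\cls N$ have a constant $\nil$ of sort $1$, operations $s\colon1\to1$ and $b\colon 1\to2$, and the axiom $bsx\eq bx$. In a free algebra, the first carrier is a disjoint union of infinite $s$-chains, and two elements have the same $b$-value iff they lie on the same chain.

A finitely generated subalgebra of a free algebra is again free. Its free generators are its first element on each chain that it meets, other than the chain of $\nil$, and its elements of sort $2$ that are not $b$-values of its elements of sort $1$. So each unifier is an instance of a unifier $\si$ that maps onto a finitely generated free algebra. For such $\si$, the homomorphism theorem shows that $\tau\eleq\si$ implies $\tau\leqn\si$. The two preorders therefore agree on a common complete set, and every problem has the same value of $\mu$ for both.

If $\tau\eleq\si$, then there is a natural homomorphism from the image of $\si$ onto the image of $\tau$. Suppose that it is injective on sort $2$. Two elements of sort $1$ that it identifies then have the form $t$ and $s^it$, and $i=0$ since no positive power of $s$ has a fixed point in a free algebra. So in this case $\ker\si=\ker\tau$. Hence the second carrier of the image grows along any strictly ascending $\eleq$-chain. It has at most $|X|+1$ elements, so no problem is nullary. For $bx\eq b\nil$, the unifiers $x\mapsto s^n\nil$ (fixing a variable of sort $2$) form an infinite $\mu$-set. So $\cls N$ has type pair $(\infty,\infty)$.
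\end{example}

\begin{example}[A Class Whose Exact Type Is Worse]\label{x:W}
Let $\cls W$ have operations
\[
s,c\colon1\to1,\qquad f,g,h\colon1\to2,\qquad p,r\colon2\to2,
\]
and axioms
\begin{align*}
fsx&\eq pfx, & gsx&\eq pgx, & fcx&\eq gcx,\\
pry&\eq rpy, & phsx&\eq rhx, & rhcx&\eq pphcx.
\end{align*}
We claim that $\cls W$ has type pair $(\infty,0)$.

Give $r$ weight $2$ and the other operations weight $1$. The axioms preserve the total weight of a term, and substitution cannot decrease it. So, up to renaming, only finitely many unifiers lie $\leqn$-above a given one, and the unification type is not $0$. (This is the usual argument for finite theories; see~\cite{BHS89}.)

Distinct terms of sort $1$ are never equal in $\cls W$. After commuting $p$ and $r$, a term of sort $2$ is either $p^ir^jy$, for a variable $y$, or $p^ir^jks^mt$, where $k\in\{f,g,h\}$ and $t$ does not begin with $s$. A term of the first kind equals no other term of these two kinds. An identity
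\[
p^ir^jks^mt\eq p^{i'}r^{j'}k's^{m'}t'
\]
holds in $\cls W$ iff $t=t'$ and one of the following holds:
\begin{itemize}
\item[(a)] $k,k'\in\{f,g\}$, $(i+m,j)=(i'+m',j')$, and either $k=k'$ or $t$ begins with~$c$;
\item[(b)] $k=k'=h$ and $(i-m,j+m)=(i'-m',j'+m')$;
\item[(c)] $k=k'=h$, $t$ begins with $c$, $i\ge m$, $i'\ge m'$, and $i+2j+m=i'+2j'+m'$.
\end{itemize}
For necessity, these conditions define an equivalence relation, because $i+2j+m=(i-m)+2(j+m)$, and this relation contains each single application of an axiom. For sufficiency, use the first row of axioms in case (a), apply $phsx\eq rhx$ exactly $|m-m'|$ times in case (b), and reduce both sides to $p^{i+2j+m}ht$ in case (c).

Now let $\Si=\{fx\eq gx\}$ and $X=\{x,y\}$, with $y$ of sort $2$. By (a), the substitutions
\[
\si_n(x)=s^ncx,\qquad\si_n(y)=y\qquad(n\in\N)
\]
form a complete set for $\Un_{\cls W}(\Si,X)$. They are pairwise $\leqn$-incomparable, so the unification type of $\cls W$ is $\infty$.

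Next, $\ker\si_{n+1}\subseteq\ker\si_n$. An identity in $\ker\si_{n+1}$ that has sort $1$ or contains $y$ is valid in $\cls W$. Any other has the form $p^ir^jk\alpha x\eq p^{i'}r^{j'}k'\alpha'x$, where $\alpha,\alpha'$ are words in $s,c$. After substitution, the terms $t,t'$ above begin with $c$. They are equal iff either $c$ occurs in neither of $\alpha,\alpha'$, or it occurs in both and they have the same suffix from the first $c$ onwards. This condition is independent of $n$. When $\si_{n+1}$ is replaced by $\si_n$, the exponents $m,m'$ both drop by one in the first case and are unchanged in the second. Each of (a), (b), and (c) is preserved, as required.

Finally, the identity $p^nrhx\eq p^{n+2}hx$ belongs to $\ker\si_n$ by (c), whereas neither (b) nor (c) applies to its image under $\si_{n+1}$. So the $\si_n$ form a complete, strictly ascending chain in $\Ex_{\cls W}(\Si,X)$, and the exact type is $0$.
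\end{example}

The last example is generated by a finite algebra. As in Willard's example in~\cite{MC14}, its infinite $\mu$-set comes from strings of distinct variables. Here, however, a second operation supplies common generalizations for strings with a repetition.

\begin{example}[A Twelve-Element Algebra of Infinitary Unification Type]\label{x:G}
Let $\G$ have a sort of \emph{letters} $\{0,1\}$ and a sort of \emph{lists} $\{0,1,2\}\times\{0,1\}$, with the list constant $\nil=(0,1)$ and the operations
\[
a\cdot(m,\varepsilon)=(\min(2,m+a),\varepsilon),\qquad a*(m,\varepsilon)=(\min(2,m+2a),1).
\]
Let $\cls G$ be the class generated by $\G$, and note that $\G^\flat$ has twelve elements. We show that $\cls G$ is finitely based and has unification type $\infty$.

The only terms of the first sort are variables, which we also call letters. A list term $t$ is a string of operators $a\,\cdot$ and $a\,*$ applied to a \emph{base}, which is $\nil$ or a list variable. The \emph{multiplicity} of $a$ in $t$ is obtained by counting $1$ for each $a\,\cdot$ and $2$ for each $a\,*$, and truncating at $2$. Call $t$ \emph{closed} if its base is $\nil$ or it contains $*$. Then
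\begin{equation}\label{e:G}
\parbox{.85\textwidth}{two list terms are equal in $\cls G$ iff they have the same base and the same multiplicities, and both or neither are closed.}
\end{equation}
Indeed, these data determine the term function in $\G$. They can be recovered from it by giving one variable the value $1$ or $(1,0)$ and all others the value $0$ or $(0,0)$.

\smallskip
\emph{A finite basis.} Take the three identities saying that any two operators commute, together with the following, associated to the right:
\[
a\cdot a\cdot a\cdot z\eq a\cdot a\cdot z,\qquad a*\nil\eq a\cdot a\cdot\nil,
\]
\[
a*b*z\eq a*b\cdot b\cdot z,\qquad a*z\eq a*a\cdot z.
\]
These hold by~\eqref{e:G}. Modulo commutation, the first row yields all valid identities between terms that are $*$-free or have base $\nil$. Let $t$ be closed with a variable as base, and let $b$ be any letter of multiplicity $2$ in $t$. If $b\,*$ does not occur in $t$, the third identity introduces it. The same identity then removes all other occurrences of $*$. The fourth and first now give $t\eq b*t_0$, where $t_0$ is any $*$-free term with the same base and multiplicities as $t$. By~\eqref{e:G}, all valid identities follow.

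\smallskip
\emph{No problem is nullary.} Call a list term \emph{linear} if all its multiplicities are at most $1$. Since letters can only be replaced by letters,
\begin{equation}\label{e:linear}
\parbox{.85\textwidth}{if an instance of $t$ is linear with $n$ letters, then $t$ is linear with at most $n$ letters.}
\end{equation}
Let $\si\in\Un_{\cls G}(\Si,X)$. We must find a maximal unifier above $\si$. Let $Z$ be the set of list variables in $X$, and let $R(\si)=\{z\in Z\mid\si(z)\text{ is linear}\}$. By~\eqref{e:linear}, this set can only grow when $\si$ is generalized. So we may assume that $R(\tau)=R(\si)=R$ for every unifier $\tau$ above $\si$. Let $\ell$ bound the number of letters in each $\si(z)$, $z\in Z$. Form a graph on $Z\cup\{\nil\}$ by joining the bases of the two sides of each list identity in $\Si$.

Consider a unifier $\tau$ above $\si$. Choose a set $C$ of at most $|X|$ letters that contains $\tau(a)$ for each letter $a\in X$, and a letter of multiplicity $2$ in $\tau(z)$ for each $z\in Z\setminus R$. Let $K$ be a connected component of the graph. By~\eqref{e:G}, the terms $\tau(z)$, $z\in K$, have a common base and common multiplicities outside $C$, where $\tau(\nil)=\nil$. Define $\tau'$ to agree with $\tau$ on letters, and as follows on $K$.
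\begin{itemize}
\item If $K$ meets $R\cup\{\nil\}$, let $\tau'(z)=\tau(z)$ for $z\in K$. By~\eqref{e:linear}, at most $\ell$ letters outside $C$ occur in these terms.
\item Otherwise, take a new list variable $v_K$. For $z\in K$, let $\tau'(z)$ have base $v_K$, the multiplicities of $\tau(z)$ on $C$, and no other letters, and let it be closed iff $\tau(z)$ is. Such a term exists because some letter of $C$ has multiplicity $2$ in~$\tau(z)$.
\end{itemize}
Then $\tau'$ is a unifier. Indeed, for an identity of $\Si$ whose bases lie in a component $K$ of the second kind, passing from $\tau$ to $\tau'$ changes both bases to $v_K$, deletes the letters outside $C$ from both sides, and does not affect whether either side is closed. Moreover, $\tau\leqn\tau'$: replace each $v_K$ by a $*$-free term that has the common base, the common multiplicities outside $C$, and no letters from $C$.

At most $|X|+(\ell+1)(|X|+1)$ variables occur in the values of $\tau'$. This bound is independent of $\tau$, and $\cls G$ is locally finite, so there are only finitely many possible $\tau'$ up to equivalence. Hence the set of unifiers above $\si$ has a finite complete subset, and therefore contains a maximal unifier.

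\smallskip
\emph{An infinitary problem.} A substitution $\tau$ unifies $a*z\eq a\cdot a\cdot z$ iff $\tau(z)$ is closed. Let $\si_n(a)=a$ and $\si_n(z)=a_1\cdot\ldots\cdot a_n\cdot\nil$, for distinct letters $a_i$. If $\tau$ is a unifier above $\si_n$, then $\tau(z)$ is closed and, by~\eqref{e:linear}, linear. So it has base $\nil$, and must have exactly $n$ letters. No unifier lies above two different $\si_n$, so there is no finite complete set.
\end{example}

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
&\multicolumn{4}{c|}{Exact Type}\\
\cline{2-5}
Unification Type & Unitary & Finitary & Infinitary & Nullary\\
\hline\hline
Unitary & $\cls B$ & -- & -- & --\\
\hline
Finitary & $\cls I^*$ & $\cls I$ & -- & --\\
\hline
Infinitary & $\cls G^*$ & $\cls G^*\otimes\cls I$ & $\cls N$ & $\cls W$\\
\hline
Nullary & $\cls D$ & $\cls D\otimes\cls I$ & $\cls D\otimes\cls N$ & $\cls D\otimes\cls W$\\
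\hline
\end{tabular}
\end{center}
\caption{A finitely based class for each possible type pair}
\label{table}
\end{table}

\begin{theorem}\label{t:pairs}
Let $t,t'\in\{1,\omega,\infty,0\}$.
\begin{itemize}
\item[(a)] There is an equational class of unification type $t$ and exact type $t'$ iff $t'\le t$ or $(t,t')=(\infty,0)$. The class can be chosen finitely based.
\item[(b)] There is a locally finite equational class of unification type $t$ and exact type $t'$ iff $t'\le t$ and $t'\le\omega$. The class can be chosen finitely based and generated by a finite algebra.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{l:known}. The class $\cls B$ of Boolean algebras is unitary~\cite{BS87}, so it has type pair $(1,1)$. The class $\cls D$ of distributive lattices has nullary unification type~\cite{Ghi97} and unitary exact type~\cite{MC14,CM15}. Both are finitely based and generated by a two-element algebra. The remaining entries of Table~\ref{table} follow from Examples~\ref{x:I}--\ref{x:G}, Theorem~\ref{t:star}, and Corollary~\ref{c:product}. By Lemmas~\ref{l:flat} and~\ref{l:star} and Corollary~\ref{c:product}, all these classes are finitely based, and those in the first two columns are generated by a finite algebra.
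\end{proof}

\section{Additional Variables}\label{s:variables}

The conclusions of a rule may contain variables that are absent from its premises. Given a problem $(\Si,X)$ for $\V$, let $X_n=X\cup\{y_1,\dots,y_n\}$, where the $y_i$ are new variables. The \emph{profile} of the problem is the sequence $(e_0,e_1,e_2,\dots;u)$, where
\[
e_n=\mu\bigl(\Ex_\V(\Si,X_n)\bigr)\qquad\text{and}\qquad u=\mu\bigl(\Un_\V(\Si,X)\bigr).
\]
We regard $u$ as coming after all the $e_n$.

For a unifier $\si$ over $X$, let $\si^{(n)}$ extend $\si$ by sending $y_1,\dots,y_n$ to distinct variables that do not occur in the values of $\si$. Write $\tau\eleq_n\si$ if $\tau^{(n)}\eleq\si^{(n)}$. If $\tau\leqn\si$, then $\tau^{(n)}\leqn\si^{(n)}$. Also, $\ker\si^{(n)}$ is the restriction of $\ker\si^{(n+1)}$ to identities over $X_n$. Hence
\begin{equation}\label{e:chain}
{\leqn}\ \subseteq\ {\eleq_{n+1}}\ \subseteq\ {\eleq_n}\qquad\text{for all } n.
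\end{equation}
Every unifier over $X_n$ is an instance of $\si^{(n)}$, where $\si$ is its restriction to $X$. So $e_n=\mu(M,\eleq_n)$ for any complete set $M$ for $\Un_\V(\Si,X)$.

The proof of~\cite[Lemma~6]{MC14} assumes that extending unifiers preserves the exact preorder. This is correct under an additional hypothesis.

\begin{lemma}\label{l:stable}
\begin{itemize}
\item[(a)] If $\V$ has the amalgamation property, then ${\eleq_n}={\eleq_0}$, and so $e_n=e_0$, for all $n$.
\item[(b)] If $\V$ is generated by a $k$-element algebra, then ${\eleq_n}={\eleq_k}$, and so $e_n=e_k$, for all $n\ge k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) View $\si$ as a homomorphism $\F(X)\to\F(Z)$ between free algebras of $\V$, with image $\alg E$, and let $Y=\{y_1,\dots,y_n\}$. Writing $\sqcup$ for the coproduct in $\V$, the extension $\si^{(n)}$ factors as
\[
\F(X)\sqcup\F(Y)\longrightarrow\alg E\sqcup\F(Y)\longrightarrow\F(Z)\sqcup\F(Y).
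\]
The second map is the pushout of the inclusion $\alg E\to\F(Z)$ along the map $\alg E\to\alg E\sqcup\F(Y)$, which is injective because it has a left inverse. By amalgamation, the second map is injective. So $\ker\si^{(n)}$ is generated, as a congruence of $\F(X_n)$, by $\ker\si$. Inclusions between kernels are therefore preserved.

(b) Under any assignment in the generating algebra, the new variables take at most $k$ values. So an identity lies in $\ker\si^{(n)}$ iff its image under every map $\{y_1,\dots,y_n\}\to\{y_1,\dots,y_k\}$ lies in $\ker\si^{(k)}$. Thus ${\eleq_k}\subseteq{\eleq_n}$.
\end{proof}

In general, \eqref{e:chain} is the only restriction on these preorders.

\begin{theorem}\label{t:represent}
Let $P$ be a nonempty countable set with preorders $\le$ and $\le_n$ $(n\in\N)$ such that ${\le}\subseteq{\le_{n+1}}\subseteq{\le_n}$ for all $n$. Then there are an equational class $\V$, a set $\Si$ consisting of one identity in one variable $x$, and a complete set $\{\si_p\mid p\in P\}$ for $\Un_\V(\Si,\{x\})$ such that, for all $p,p'\in P$ and $n\in\N$,
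\[
\si_p\leqn\si_{p'}\ \Leftrightarrow\ p\le p'\qquad\text{and}\qquad\si_p\eleq_n\si_{p'}\ \Leftrightarrow\ p\le_n p'.
\]
If $P$ is finite and $\le$ is equality, then $\V$ can be chosen finitely based and generated by a finite algebra.
\end{theorem}

\begin{proof}
We construct a three-sorted class and a problem with one variable of each sort, and then apply Lemma~\ref{l:flat}. The set $X_m$ thus corresponds to $m+1$ variables of each sort.

Sort $1$ has a constant $\nil$ and a binary operation $\cdot$, subject to no identities. The other operations are $a\colon1\to2$ and $f,g\colon2\times1\to3$. Choose distinct variable-free terms $\bar p$ of sort $1$ for $p\in P$, and write $[t_0,\dots,t_n]$ for $t_0\cdot(t_1\cdot(\cdots(t_n\cdot\nil)\cdots))$. The axioms of sort $2$ are
\[
a(\bar r\cdot(\bar p\cdot z))\eq a(\bar p\cdot z)\qquad\text{for } p\le r.
\]
Read from left to right, they shorten terms, and at most one rewriting step applies to a given term of sort $2$. So two such terms are equal iff they have the same normal form. Say that $s$ has \emph{index} $p$ if its normal form has the shape $a(\bar p\cdot t)$. If $s$ has index $r$, then every instance of $s$ has an index $p\le r$.

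Call a pair of terms $(s,t)$ \emph{good} if one of the following holds:
\begin{itemize}
\item[(i)] $t=\nil$ and $s$ has an index;
\item[(ii)] $t=\bar r\cdot[t_0,\dots,t_n]$, where some $t_i$ is not a variable or two of the $t_i$ coincide;
\item[(iii)] $t=\bar r\cdot[t_0,\dots,t_n]$ and $s$ has an index $p\le_n r$.
\end{itemize}
The axioms of sort $3$ are $f(s,t)\eq g(s,t)$ for all good pairs $(s,t)$. Since ${\le}\subseteq{\le_n}$, good pairs are closed under substitution. They are also closed under replacing $s$ by an equal term. It follows that two compound terms of sort $3$ are equal iff their arguments are equal and either they have the same head symbol or their pair of arguments is good.

Let $\Si=\{f(x,\nil)\eq g(x,\nil)\}$. A substitution $\tau$ unifies $\Si$ iff $\tau(x)$ has an index. Let $\si_p$ send $x$ to $a(\bar p\cdot z)$, where $z$ belongs to none of the sets $X_m$, and fix the other variables. These unifiers form a complete set. The axioms of sort $2$ and the remark on instances show that $\si_p\leqn\si_{p'}$ iff $p\le p'$.

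Among the terms over $X_m$ of sorts $1$ and $2$, the substitution $\si_p^{(m)}$ changes only $x$, and the normal form of $\si_p(x)$ is the only one containing $z$. So, up to symmetry, $\ker\si_p^{(m)}$ consists of the valid identities and the identities $f(x,t)\eq g(x,t)$ for which $(\si_p(x),t)$ is good. The latter condition can depend on $p$ only if $t=\bar r\cdot[t_0,\dots,t_n]$ with distinct variables $t_i$, and then it says that $p\le_n r$. Such terms $t$ over $X_m$ exist iff $n\le m$. Therefore
\[
\si_p\eleq_m\si_{p'}\quad\Leftrightarrow\quad\text{$p'\le_n r$ implies $p\le_n r$, for all $n\le m$ and $r\in P$.}
\]
Since the preorders $\le_n$ decrease, this is equivalent to $p\le_m p'$.

Suppose finally that $P$ is finite and $\le$ is equality, and choose $N$ with ${\le_n}={\le_N}$ for all $n\ge N$. We replace the codes by operation symbols. There are now no operations into sort $1$, and for $p,r\in P$ and $n\le N$ there are operations
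\[
a_p\colon1\to2,\qquad f,g\colon2\to3,\qquad f_{n,r},g_{n,r}\colon2\times1^{n+1}\to3.
\]
Corresponding to (i)--(iii), the axioms are $f(a_pz)\eq g(a_pz)$; $f_{n,r}(x,\bar v)\eq g_{n,r}(x,\bar v)$ whenever a variable is repeated in $\bar v$; and $f_{n,r}(a_pz,\bar v)\eq g_{n,r}(a_pz,\bar v)$ for $p\le_n r$. Let $a_pz$ have index $p$. The argument above applies to $\Si=\{f(x)\eq g(x)\}$ and $\si_p(x)=a_pz$, with $n\le\min(m,N)$ in place of $n\le m$. There are finitely many axioms up to renaming, and finitely many terms over any finite set. As each term has at most $N+2$ variables, the class is generated by its finite free algebra on $2N+4$ generators of each sort.
\end{proof}

\begin{theorem}\label{t:profiles}
A sequence $(e_0,e_1,\dots;u)$ with entries in $\{1,2,\dots\}\cup\{\infty,0\}$ is the profile of a problem for some equational class iff
\begin{itemize}
\item[$(\dagger)$] whenever an entry is a positive integer $k$, all earlier entries lie in $\{1,\dots,k\}$.
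\end{itemize}
It is the profile of a problem for a class generated by a finite algebra iff, in addition, the $e_n$ are positive integers and are eventually constant. In that case the class can be chosen finitely based.
\end{theorem}

\begin{proof}
Condition $(\dagger)$ is necessary by~\eqref{e:chain} and Lemma~\ref{l:mu}(b). The additional conditions are necessary by Lemmas~\ref{l:known}(b) and~\ref{l:stable}(b).

Assume $(\dagger)$. By Theorem~\ref{t:represent}, it suffices to find nested preorders with $\mu(P,\le)=u$ and $\mu(P,\le_n)=e_n$. First let $u\ne0$. Let $P=\{1,\dots,u\}$, or $P=\{1,2,\dots\}$ if $u=\infty$, and take equality as the preorder $\le$. When $e_n$ is a positive integer, let $\le_n$ be the equivalence relation whose classes are $\{1\},\dots,\{e_n-1\}$ and the rest of $P$.

Suppose that there is a least $N$ with $e_N\in\{\infty,0\}$. Then $u=\infty$ and $e_n\in\{\infty,0\}$ for all $n\ge N$. Partition the infinite class of $\le_{N-1}$, or $P$ itself if $N=0$, into infinite sets $R_N,R_{N+1},\dots$. For $n\ge N$, let $p\le_n p'$ iff
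\[
p=p',\quad\text{or}\quad p,p'\in R_j\text{ for some } j>n,\quad\text{or}\quad e_n=0,\ p,p'\in R_n,\text{ and } p<p'.
\]
These preorders decrease with $n$. If $e_n=\infty$, then $\le_n$ is an equivalence relation with infinitely many classes. If $e_n=0$, then no element of $R_n$ lies below a maximal element. So $\mu(P,\le_n)=e_n$ for every $n$.

For $u=0$, carry out the construction for $u=\infty$ and pass to $P\times\N$. Let $\le_n$ compare first coordinates, and let $(p,i)\le(p',j)$ iff $p=p'$ and $i\le j$.

Finally, let the $e_n$ be positive integers with eventual value $e$. If $u$ is a positive integer, then the last part of Theorem~\ref{t:represent} applies. If $u\in\{\infty,0\}$, first realize $(e_0,e_1,\dots;e)$ in this way, in a class $\V$. By Table~\ref{table}, one of $\cls G^*$ and $\cls D$ has a problem with profile $(1,1,\dots;u)$. After duplicating variables, the two problems combine into a problem for $\V\otimes\cls G^*$ or $\V\otimes\cls D$. By Lemmas~\ref{l:mu}(c) and~\ref{l:flat}, its profile is the entrywise product $(e_0,e_1,\dots;u)$.
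\end{proof}

\begin{example}
The profile $(1,2,2,\dots;2)$ belongs to an identity in one variable, in a finitely based class generated by a finite algebra. Its exact type changes from unitary to finitary when one variable is added, which refutes the first equality of~\cite[Theorem~11]{MC14}. The profiles $(1,0,0,\dots;\infty)$ and $(0,\infty,0,\infty,\dots;\infty)$ also occur. So one new variable can change the exact type from unitary to nullary, and the exact type need not be monotone or eventually constant as variables are added.
\end{example}

\section{Concluding Remarks}\label{s:remarks}

Theorem~\ref{t:pairs} shows that the two elementary observations of Lemma~\ref{l:known} account for all restrictions on type pairs. The same eleven pairs occur for algebraizable logics. Indeed, both types are invariant under categorical equivalence, by their algebraic descriptions in~\cite{Ghi97,CM15}, and every equational class is categorically equivalent to one that is the equivalent algebraic semantics of a logic~\cite{MR19}.

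The classes $\cls W$ and $\cls G$ have little algebraic structure, however. We have not determined whether the pair $(\infty,0)$ occurs for a class of modal or Heyting algebras, or whether a finite algebra with a Mal'cev term can generate a class of infinitary unification type. By Theorem~\ref{t:star}, an algebra of the latter kind would give another with type pair $(\infty,1)$.

\end{document}
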